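# Ideal triangulations of open manifolds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLeay and Parlier proved that every orientable surface of infinite type has an ideal triangulation. We show that a connected manifold without boundary, of any dimension, has an ideal triangulation if and only if it is non-compact and triangulable. This includes all open manifolds of dimension at most 5, and the bound 5 is sharp. We also determine which PL submanifolds can be included in an ideal triangulation, which sets of ends can carry the vertices, and which PL manifolds with boundary can be built from truncated simplices. No orientability or tameness is assumed.

## 1. Introduction

### Definitions

Manifolds are second countable, and ambient manifolds have dimension $n\ge2$. An *open* manifold is connected, non-compact and without boundary. *Triangulable* means homeomorphic to a simplicial complex.

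A *complex* is a countable, finite-dimensional CW complex $K$ made of simplices glued by affine isomorphisms of faces (an unordered $\Delta$-complex), in which each edge lies in finitely many simplices. A vertex may lie in infinitely many. Write $x_i$ for barycentric coordinates, and define:

- $K^\circ$, the complex minus its vertices;
- $K^t$, its *truncation*, where all $x_i\le 3/4$;
- $\operatorname{Lk}K\subset K^t$, the union of the *truncation faces* $\{x_i=3/4\}$.

The space $K^\circ$ is a locally compact polyhedron, and each compact subset meets finitely many simplices. The corners $\{3/4\le x_i<1\}$ form a collar, so there is a PL homeomorphism
$$K^\circ\cong K^t\cup\big(\operatorname{Lk}K\times[0,\infty)\big).\tag{1}$$

An *ideal triangulation* of $M$ is a homeomorphism $K^\circ\to M$. It is *PL* if this map is PL, and *simplicial* if $K$ is a simplicial complex. It has one *ideal vertex* for each component $\Lambda$ of $\operatorname{Lk}K$, called the *link* of that vertex. The rays $\{x\}\times[0,\infty)$, $x\in\Lambda$, all converge to one end of $M$, and we say that the vertex *lies at* this end.

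On a surface, the edges are disjoint proper arcs cutting it into triangles, so we obtain an ideal triangulation in the sense of [MP].

### Previous results

McLeay and Parlier [MP] proved that every orientable infinite type surface has an ideal triangulation. They also proved that a multiarc extends to one exactly when it meets every simple closed curve finitely many times. Later work on flip graphs [BN] and shear coordinates [SW] cites [MP] for general existence.

In higher dimensions, the classical results concern interiors of compact manifolds. In dimension 3 these have ideal triangulations by the theory of special spines ([Cas], [Mat2]; see [Til, Proposition 1.2]). Matveev [Mat1] constructed special spines of compact PL manifolds in all dimensions. I know of no earlier existence theorem for arbitrary open manifolds in any dimension $n\ge3$.

### New results

**Theorem A.**

1. A connected manifold without boundary has an ideal triangulation if and only if it is non-compact and triangulable. It then has a simplicial ideal triangulation.
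2. Let $M$ be an open PL manifold. Let $P\subset M$ be a closed subset which is a locally flat PL submanifold without boundary. We allow $P$ to be empty or to have components of different dimensions. Then $M$ has a simplicial PL ideal triangulation in which $P$ is a union of ideal simplices if and only if $P$ has no compact component.

In particular, in every dimension, a family of disjoint properly embedded PL lines is contained in the edge set of an ideal triangulation if and only if the family is locally finite.

**Corollary B.** Every open smooth or PL manifold has a simplicial ideal triangulation. So does every open topological manifold of dimension at most 5. For every $n\ge6$, some open topological $n$-manifold has no ideal triangulation.

The triangulations constructed for Theorem A have infinitely many vertices and may have inessential edges. If we do not ask for a simplicial complex, we can prescribe the vertices.

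**Theorem C.** Let $M$ be an open PL $n$-manifold, $V$ a finite or countable set, and $\eta\colon V\to\operatorname{Ends}(M)$ a map. If $n=2$, assume that $\eta$ is injective and that $M$ is not the plane, the open annulus or the open Möbius band. The following are equivalent:

- $M$ has a PL ideal triangulation with set of ideal vertices $V$, each $v$ lying at $\eta(v)$;
- $\eta(V)$ is dense in $\operatorname{Ends}(M)$.

For $n\ge3$, all links can be taken to be $\mathbb R^{n-1}$. For $n=2$, no edge bounds a half-plane and no two edges cobound a strip.

Thus the Whitehead manifold and every exotic $\mathbb R^4$ have PL ideal triangulations with **exactly one vertex**.

Theorem C also strengthens [MP] in dimension 2. On any infinite type surface, orientable or not, every countable dense set of ends is the vertex set of an ideal triangulation with essential, pairwise non-parallel edges. For example, all edges can be made to end at punctures exactly when the punctures are dense in the space of ends.

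We deduce Theorem C from a result on manifolds $N$ with boundary. Consider the following condition, which says that every end of $N$ is a limit of boundary points.

> **(E)** Every subset of $N$ with compact frontier and non-compact closure meets $\partial N$.

A *strip end* of a surface $N$ is a closed copy of $[0,1]\times[0,\infty)$ meeting $\partial N$ exactly in $\{0,1\}\times[0,\infty)$.

**Theorem D.** Let $N$ be a connected PL $n$-manifold with non-empty boundary. If $n\ge3$, then $(N,\partial N)$ is PL homeomorphic to some $(K^t,\operatorname{Lk}K)$ if and only if (E) holds. If $n=2$, this happens if and only if (E) holds, $N$ has no strip end, and $N$ is not a disc, annulus or Möbius band.

I claim no novelty for compact $N$.

**Credit for methods.** Spanning forests that run to infinity go back to Whitehead [Wh]. Section 3 is a higher-dimensional version of the Farey construction used in [MP]. The block in Section 5 plays the role of Matveev's arch [Mat2] and Weeks' pre-drilled pillow [We] in dimension 3.

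## 2. Tools

We use the following standard PL facts [RS, Chapters 1–3].

**(P1)** A locally finite complex of convex polytopes can be triangulated without new vertices. A combinatorial isomorphism of two such complexes is induced by a PL homeomorphism, which can be chosen to agree with a cellwise affine realization on a subcomplex.

In particular, let $g<g'$ be functions on a simplicial complex $L$ that are affine on simplices. Then the slab $\{(x,t):g(x)\le t\le g'(x)\}$ is PL homeomorphic to $L\times[0,1]$. The homeomorphism preserves the part over each simplex, and preserves $x$ on the top and bottom.

**(P2)** Two PL $n$-balls glued along a boundary $(n-1)$-ball form a ball. A PL homeomorphism between boundaries of balls extends by coning. If a codimension-zero PL submanifold is closed as a subset and lies in the interior of a PL manifold, then the closure of its complement is a PL manifold.

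**(P3)** If a PL $n$-ball $Q$ in a PL $n$-manifold $N$ meets $\partial N$ in an $(n-1)$-ball, then $\overline{N\setminus Q}\cong N$. The PL homeomorphism can be taken to be the identity outside any given neighbourhood of $Q$. Hence the same conclusion holds for a disjoint, locally finite family of such balls.

**(P4)** A compact codimension-zero PL submanifold $H\subset\partial X$ has arbitrarily small PL collars $H\times[-1,0]\subset X$, with $H=H\times\{0\}$ and $H\times(-1,0]$ open in $X$.

Call a map $f$ from the vertex set of a graph to itself *escaping* if $f(v)$ is always adjacent to $v$, there are no periodic points, and each vertex has only finitely many iterated preimages.

**Lemma 1.** Let $\Gamma$ be a connected, locally finite graph.

(a) If $\Gamma$ is infinite, it has an escaping map.

(b) Let $R$ be a non-empty set of vertices which meets every infinite component of $\Gamma-A$, for every finite vertex set $A$. Then the vertices can be partitioned into finite connected blocks, each meeting $R$.

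*Proof.* For finite $\Gamma$, use one block in (b). Otherwise, enumerate the vertices. We build blocks inductively so that their union $A$ is finite and $\Gamma-A$ has only infinite components.

Let $v$ be the first vertex outside $A$. For (a), put $\gamma=\{v\}$. For (b), let $\gamma$ be a path from $v$ to $R$ in $\Gamma-A$. The next block is $\gamma$ together with the finite components of $\Gamma-A-\gamma$. There are finitely many of these components, and each is adjacent to $\gamma$. So the block is finite and connected, and the induction continues. This proves (b).

For (a), let $f$ point towards $v$ along a spanning tree of the block. The component of $v$ in $\Gamma-A$ is infinite, so $v$ has a neighbour in an infinite component of $\Gamma-A-v$. Take this neighbour as $f(v)$. It belongs to a later block, so $f$ is escaping. ∎

## 3. The complement of a spanning subcomplex

We identify simplicial complexes with their underlying spaces.

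**Proposition 2.** Let $T$ be a countable, locally finite, finite-dimensional simplicial complex, and $F$ a subcomplex containing every vertex. There are a simplicial complex $K$, with each edge in finitely many simplices, and a PL homeomorphism $K^\circ\to T\setminus F$. For every subcomplex $T'\subset T$, the set $T'\setminus F$ is a union of ideal simplices.

*Proof.* Put $Y=T\setminus F$.

**Step 1: a core with all its vertices on its frontier.** For a simplex $\tau$ of $F$, let $\ell_\tau(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of $\tau$. Put $\psi=\max_\tau\ell_\tau$. This function is convex and PL on each simplex of $T$. Also $\psi\le1$, with equality exactly on $F$.

The domains of linearity of $\psi$ subdivide $T$ into convex polytopes. There are only finitely many isomorphism types of pairs $(\sigma,\sigma\cap F)$ with $\sigma$ a simplex of $T$. So $\psi$ takes finitely many values on the vertices of this subdivision. Choose $c'<c<1$ so that none of these values lies in $[c',1)$, and put
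$$Y_0=\{\psi\le c\},\qquad L=\{\psi=c\}.$$

Cut the polytopes at levels $c'<c<c_1<c_2<\cdots$ tending to $1$. Each layer is combinatorially the product of $L$ with an interval. By (P1), we get a PL identification
$$\{c'\le\psi<1\}=L\times[-1,\infty).$$
Here $L=L\times\{0\}$, and the part lying in a simplex $\sigma$ is $(L\cap\sigma)\times[-1,\infty)$. In particular, $Y=Y_0\cup(L\times[0,\infty))$.

The convex polytopes $Y_0\cap\sigma$ and their faces form a cell complex, with $L$ as a subcomplex. All its vertices lie in $L$. Indeed, an extreme point of $Y_0\cap\sigma$ with $\psi<c$ would be a vertex of $\sigma$, where $\psi=1$. By (P1), $(Y_0,L)$ has a triangulation $(K_0,L_0)$ with all vertices in $L_0$.

**Step 2: burying the edges.** Define subdivisions $L_0,L_1,\dots$ of $L$, where $L_{i+1}$ is the stellar subdivision of $L_i$ at the midpoint $m_i$ of one edge $e_i$. By a diagonal enumeration, arrange that every edge that ever appears is eventually chosen.

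Let $\lambda_i$ be affine on the simplices of $L_{i+1}$, equal to $1$ at $m_i$, and zero at all other vertices. Put
$$h_0=0,\qquad h_{i+1}=h_i+\lambda_i.$$
(If $L_0$ has no edges, keep $L_i=L_0$, $h_i=0$ and $K_i=K_0$ throughout.) The graph of $h_i$ is a copy $\widehat L_i$ of $L_i$.

The graphs of $h_i$ and $h_{i+1}$ differ only over simplices containing $e_i$. Over such a simplex $\sigma$, the region between them is a simplex, with base the copy of $\sigma$ in $\widehat L_i$ and apex $w_i=(m_i,h_{i+1}(m_i))$.

Let $K_{i+1}$ be $K_i$ together with the cone from $w_i$ over the closed star of $e_i$ in $\widehat L_i$. Inductively, $K_i$ is a simplicial complex which contains $\widehat L_i$ and triangulates
$$Y_0\cup\{(x,t):0\le t\le h_i(x)\}.$$
Simplices added later meet $K_i$ only in $\widehat L_i$.

Put $K=\bigcup K_i$, with the CW topology. Each edge of $K$ is absent from $\widehat L_i$ for all large $i$, so it lies in finitely many simplices.

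**Step 3: identifying $K^\circ$.** A vertex of $K_i$ lies in $\widehat L_j$ for all $j\ge i$. On the other hand, suppose $x\in L$ is not a vertex of $L_i$. At the first step $j\ge i$ that subdivides an edge of the smallest simplex of $L_i$ containing $x$, we have $\lambda_j(x)>0$. So $(x,h_i(x))$ lies strictly below all subsequent graphs. Therefore
$$K^\circ=\bigcup_i\,(K_i\setminus\widehat L_i).$$
The sets in this increasing union are open in both $K$ and $Y$. Hence $K^\circ$ is PL homeomorphic to the open subset
$$\Omega=(Y_0\setminus L)\cup\{(x,t):0\le t<\sup_i h_i(x)\}$$
of $Y$.

The functions $g_i=h_i-2^{-i}$ increase strictly from $g_0=-1$ to $\sup_i h_i$. By (P1), map the slab $\{g_i\le t\le g_{i+1}\}$ onto $L\times[i-1,i]$. These maps agree on overlaps, and the slabs are locally finite in $\Omega$. Extending by the identity gives a PL homeomorphism $\Omega\to Y$ that preserves the part lying in each simplex of $T$.

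Finally, each open simplex of $K_0$ lies in one open simplex of $T$. Each other open simplex of $K$ projects into one open simplex of $L_0$, so it too lies in one open simplex of $T$. This proves the assertion about $T'$. ∎

## 4. Proofs of Theorem A and Corollary B

The conditions in Theorem A are necessary. The space $K^\circ$ is a polyhedron, hence triangulable, and every ideal simplex is connected and has non-compact closure.

For sufficiency, we find a spanning forest whose removal does not change $(M,P)$. In part 1, take $P=\emptyset$. In part 2, all homeomorphisms below are PL.

For open sets $U\subset U'\subset M$, write $U\prec U'$ if, for every compact $A\subset U$, some homeomorphism $(U,U\cap P)\to(U',U'\cap P)$ fixes $A$ pointwise.

**Lemma 3.** If $U_1\prec U_2\prec\cdots$, then $U_1\prec\bigcup U_i$.

*Proof.* Given a compact $A\subset U_1$, choose increasing compact sets $A_i\supset A$ in $U_1$ whose interiors cover $U_1$. Choose increasing compact sets $B_i\subset U_i$ with union $\bigcup U_i$.

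Put $\phi_1=\mathrm{id}$ and $\phi_{i+1}=\theta_i\phi_i$, where $\theta_i\colon U_i\to U_{i+1}$ is a homeomorphism of pairs fixing $\phi_i(A_i)\cup B_i$. The maps $\phi_j$, $j\ge i$, agree on $A_i$. So their limit $\phi$ is an open embedding that respects $P$ and fixes $A$. If $y\in B_i$, then $\phi(\phi_i^{-1}(y))=y$. Thus $\phi$ is onto. ∎

**Lemma 4.** Let $T$ triangulate $M$, and let $f$ be an escaping map on its 1-skeleton. For each vertex $p$, suppose that every point of the half-open edge $[p,f(p))$ has a chart (PL in part 2) in which:

- this edge is a coordinate axis, or a half-axis at $p$;
- $P$ is empty or is a linear subspace containing that axis.

Let $F$ be the union of the edges $[p,f(p)]$. Then $(M\setminus F,P\setminus F)\cong(M,P)$.

*Proof.* Since $f$ is escaping, we can enumerate the vertices $p_1,p_2,\dots$ so that each precedes its image. Put $F_i=\bigcup_{j\ge i}[p_j,f(p_j)]$. These are closed sets, with $F_1=F$ and $\bigcap F_i=\emptyset$. By Lemma 3, it suffices to show $M\setminus F_i\prec M\setminus F_{i+1}$.

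Write $p=p_i$ and $q=f(p)$, so that $F_i=F_{i+1}\sqcup[p,q)$. For $a\in[p,q)$, put
$$U_a=M\setminus\big(F_{i+1}\cup[a,q)\big).$$
Let $b\in(a,q)$, and let $A\subset U_a$ be compact. The segment $[a,b]$ misses the closed set $A\cup F_{i+1}$. Divide it into finitely many segments, each interior to a small box in one of the given charts, with the boxes missing $A\cup F_{i+1}$.

In each box, move the initial point of the segment to its final point by coning the identity map of the boundary. This preserves $P$. The composite fixes $A\cup F_{i+1}$ and carries $[a,q)$ onto $[b,q)$. Thus $U_a\prec U_b$.

Now apply Lemma 3 to a sequence of points that starts at $p$ and tends monotonically to $q$. ∎

**Proof of Theorem A(2).** Take a PL triangulation $T$ of $M$ with $P$ as a subcomplex. Apply Lemma 1(a) to each component of the 1-skeleton of $P$; these components are infinite by hypothesis. Apply it also to each infinite component of the graph obtained from the 1-skeleton of $T$ by deleting the vertices of $P$.

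Each finite component of this last graph is adjacent to a vertex of $P$. On such a component, let $f$ point along a spanning tree towards that vertex. Each vertex of $P$ is adjacent to finitely many such components, so the resulting map $f$ is escaping.

Each $[p,f(p))$ lies in $P$ or misses $P$. PL arcs in PL manifolds are locally flat, and $P$ is locally flat in $M$, so the charts required by Lemma 4 exist. Lemma 4 and Proposition 2, with $T'=P$, finish the proof. ∎

**Proof of Theorem A(1).** Manifolds of dimension at most 3 are PL by the theorems of Radó and Moise, so part 2 applies. Assume $n\ge4$, and let $T_0$ be any triangulation of $M$. It is locally finite and pure, each $(n-1)$-simplex lies in two $n$-simplices, and the complement of the $(n-2)$-skeleton is a connected PL manifold.

Form $T$ by stellar subdivision at the barycentres of the $n$-simplices of $T_0$, and then at those of its $(n-1)$-simplices. The new vertices span the subdivided dual graph, which is connected and infinite. Choose an escaping map on it by Lemma 1(a). Extend the map by sending each old vertex to the barycentre of an incident $n$-simplex. It is still escaping.

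Each half-open edge $[p,f(p))$ lies in the PL manifold just mentioned, except for the point $p$ when $p$ is an old vertex. So it is locally flat except possibly at $p$. Cantrell's theorem ([Can]; see also [CE]) says that an arc in $\mathbb R^n$, $n\ge4$, which is locally flat except possibly at one endpoint, is flat. Applied in a chart, it gives local flatness at $p$ too. Lemma 4 and Proposition 2 now apply. ∎

**Proof of Corollary B.** Smooth and PL manifolds are triangulable. Manifolds of dimension at most 3 are PL, and open 4-manifolds are smoothable [Q].

For $n\ge5$, a manifold without boundary is triangulable if and only if
$$\delta\,\mathrm{ks}(M)=0\in H^5(M;\ker\mu).$$
Here $\mathrm{ks}$ is the Kirby–Siebenmann class, $\mu$ is the Rokhlin homomorphism, and $\delta$ is the associated Bockstein map ([GS], [Mt]; see [Man2, §2]). The group vanishes for an open 5-manifold, by Poincaré duality with locally finite homology.

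By [Man1], there is a closed connected 5-manifold $X$ with non-zero obstruction. The obstruction of $X\times\mathbb R^{n-5}$ is its pullback, so it is also non-zero. Theorem A(1) gives all the assertions. ∎

## 5. A block containing a tunnel

A *tube* in a PL $n$-manifold $X$ is a PL copy of $D^{n-1}\times[0,1]$ meeting $\partial X$ exactly in its two *feet* $D^{n-1}\times\{0,1\}$. Let $\Delta$ be the $n$-simplex with vertices labelled $0,\dots,n$.

**Lemma 5.** Let $n\ge3$. There is a finite $n$-dimensional complex $G$ with the following properties.

1. $G$ contains a copy of $\partial\Delta$ with the vertices $0$ and $1$ identified, and with no other identifications.
2. The $(n-1)$-simplices of this copy occur once as facets of $n$-simplices. All other $(n-1)$-simplices occur twice.
3. There is a PL homeomorphism $G^t\to\overline{\Delta^t\setminus Z}$ which is the identity on $(\partial\Delta)^t$. Here $Z$ is a tube whose feet are interior to the truncation faces at $0$ and $1$.

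*Proof.* We first move a copy of the edge $01$ into the interior of a ball, and then collapse it.

**Step 1: renewing an edge.** Let $B$ be a complex which is a PL $n$-ball with vertex set $\{0,\dots,n\}$. Assume each simplex has distinct vertices, and $\partial B$ is isomorphic to $\partial\Delta$. Given labels $a\ne b$, attach two new labelled $n$-simplices by label-preserving maps:

- attach the first along its $n-1$ facets containing $ab$ to the corresponding facets of $\partial B$;
- attach the second along the two remaining facets of the first.

Each gluing is along a boundary $(n-1)$-ball, so the result is a ball. Since $n\ge3$, no vertex is added. The new boundary consists of the two old facets not containing $ab$ and the $n-1$ facets of the second simplex containing $ab$. So it is again isomorphic to $\partial\Delta$. The old edge $ab$ has become interior, and the other boundary edges are unchanged.

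Start with one simplex $\Delta_0$, and perform this operation once for every pair of labels, beginning with $\{0,1\}$. Call the result $B$. Let $\Delta_1$ be the first simplex attached, let $e$ be the edge $01$ of $\Delta_0$, and put $C=\Delta_0\cup\Delta_1$.

Thus $C$ is a ball made of two simplices glued along the facets $x_j=0$, $j\ge2$. Its interior is the union of the open simplices having $e$ as an edge. Its boundary is $H_0\cup H_1$, where
$$H_0=C\cap\{x_1=0\},\qquad H_1=C\cap\{x_0=0\}.$$

All edges of $\Delta_0$ have become interior to $B$. The complex $C$ has one other edge only when $n=3$, namely the edge $23$ of $\Delta_1$. That edge became interior when the next simplex was attached. Hence $C$ meets $\partial B$ only in vertices.

By (P3), $B^t$ is a ball. Its boundary is $(\partial B)^t$ together with $n+1$ disjoint $(n-1)$-balls, the vertex links. Extend the identification $(\partial B)^t=(\partial\Delta)^t$ over these balls and then over $B^t$, using (P2). This gives
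$$B^t\cong\Delta^t,\tag{2}$$
with the link of each vertex going to the corresponding truncation face.

**Step 2: the complex $G$.** Let $B'=B\setminus\operatorname{int}C$. Form $G$ from $B'$ by gluing $H_0$ to $H_1$, using the map that exchanges $x_0$ and $x_1$ in each of $\Delta_0$ and $\Delta_1$. This map fixes $H_0\cap H_1$ and otherwise pairs distinct open simplices. So $G$ is a complex, and properties 1 and 2 hold.

**Step 3: the tube.** On $C$, write $y=(x_2,\dots,x_n)$ and $|y|=x_2+\dots+x_n$. Split $C^t$ into
$$Z=C^t\cap\{x_0+x_1\ge3/4\},\qquad W=C^t\cap\{x_0+x_1\le3/4\}.$$
In each of the two simplices, $Z$ is given by
$$y_j\ge0,\qquad |y|\le\tfrac14,\qquad \tfrac14-|y|\le x_0\le\tfrac34.$$
The two copies of the $y$-simplex, glued along the faces $y_j=0$, form an $(n-1)$-ball. By (P1), $Z$ is the product of this ball with an interval.

Its feet are given by $x_0=3/4$ and $x_1=3/4$. It meets no other truncation face, and it misses $(\partial B)^t$. So (2) carries $Z$ to a tube of the required kind.

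**Step 4: the complement of the tube.** Put $X=(B')^t$ and $H=H_0^t\cup H_1^t$. Then
$$\overline{B^t\setminus Z}=X\cup_H W,\qquad G^t=X/(H_0^t\sim H_1^t).$$
By (P2), $(B')^\circ$ is a PL manifold with boundary $(\partial B)^\circ\sqcup(\partial C)^\circ$. Since the corners are products, $X$ is a PL manifold, and $H$ is a codimension-zero submanifold of $\partial X$. Choose a collar $H\times[-1,0]$ as in (P4), missing $(\partial B)^t$.

Let $s\colon H\to[0,3/4]$ be the coordinate $x_0$, which vanishes on $H_1^t$. The map
$$\big((x_0,0,y),t\big)\longmapsto(x_0-t,\,t,\,y)$$
identifies $\{(x,t):x\in H_0^t,\ 0\le t\le s(x)\}$ with $W$. It takes the top $t=s(x)$ to $H_1^t$ by the gluing map of Step 2.

Let $X^+$ be $X$ with $W$ attached along $H_0^t$ only. It is obtained from $X$ by replacing the collar with the slab
$$\{(x,t):x\in H,\ -1\le t\le s(x)\}.$$
By (P1), there is a PL homeomorphism $X\to X^+$ which is the identity off the collar and sends $(x,0)$ to $(x,s(x))$. It fixes $H_1^t$ and takes $H_0^t$ to the top of $W$.

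Gluing that top to $H_1^t$ turns $X^+$ into $X\cup_HW$. Our homeomorphism therefore descends to a PL homeomorphism $G^t\to\overline{B^t\setminus Z}$ fixing $(\partial B)^t$. Together with (2), this proves property 3. ∎

## 6. Proof of Theorem D

### Necessity

Suppose $(N,\partial N)=(K^t,\operatorname{Lk}K)$. Let $U\subset N$ have compact frontier and non-compact closure. It meets infinitely many truncated $n$-simplices, while its frontier meets finitely many. So $U$ contains one of them, and therefore meets $\partial N$. This proves (E).

Let $n=2$. Then $N$ is made of hexagons glued along arcs. If there are finitely many, say $k$, then $\chi(N)=-k/2<0$. This excludes the disc, annulus and Möbius band.

A disc made of $k\ge1$ hexagons has a tree as its dual graph, so it has $k+2\ge3$ arcs on its boundary. A strip end would contain infinitely many arcs. Either one of them has both endpoints on the same side of the strip, or two of them cross the strip. In both cases we obtain a disc cut off by at most two arcs, a contradiction.

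### Sufficiency: the common construction

Assume (E), and let $T$ be a PL triangulation of $N$. We apply Lemma 1(b) to its 1-skeleton, with $R$ the set of boundary vertices.

To check the hypothesis, delete a finite vertex set $A$ and take an infinite component of what remains. The union of the open stars of its vertices has non-compact closure, and its frontier lies in the finite subcomplex spanned by $A$. By (E), this union meets $\partial N$. So the component contains a boundary vertex.

We obtain finite connected blocks $V_j$, each containing a boundary vertex $r_j$. Form $T^+$ from $T$ by coning each component of $\partial N$ to a new vertex. Let $\mathcal E$ be the set of edges consisting of a spanning tree of each $V_j$, together with the edge from each $r_j$ to its cone point. These edges form a forest.

Truncating only the cone points of $T^+$ gives a manifold $N'$. It is $N$ with a collar added, so $N'\cong N$. For each vertex $v$ of $T$, the set $D_v=\{x_v\ge3/4\}$ is a ball in the interior of $N'$, and
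$$(T^+)^t=N'\setminus\bigcup_v\operatorname{int}D_v.$$

**Claim.** Let $(Z_e)_{e\in\mathcal E}$ be any disjoint, locally finite family of tubes in $(T^+)^t$ such that $Z_e$ joins the links of the two endpoints of $e$. Then the closure of $(T^+)^t\setminus\bigcup Z_e$ is PL homeomorphic to $N$.

*Proof.* Let $Q_j$ be the union of the balls $D_v$, $v\in V_j$, and the tubes incident to them. These pieces are glued along $(n-1)$-balls in the pattern of a finite tree, so $Q_j$ is a ball by (P2). It meets $\partial N'$ in exactly one foot of one tube. The $Q_j$ are disjoint and locally finite, so (P3) applies. ∎

### Sufficiency for $n\ge3$

Each edge of $T^+$ has an $(n-2)$-sphere as its link. So the number of $n$-simplices containing it is finite and at least $n$. Each $n$-simplex contains at most $n$ edges of the forest $\mathcal E$. By double counting, any $k$ edges of $\mathcal E$ are together incident to at least $k$ different $n$-simplices.

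Hall's marriage theorem holds for arbitrary families of finite sets [H]. It gives pairwise distinct $n$-simplices $\sigma_e\supset e$, for $e\in\mathcal E$.

Replace each $\sigma_e$ by the block $G$ of Lemma 5, with $0$ and $1$ corresponding to the endpoints of $e$. Call the result $K$. Each edge still lies in finitely many simplices.

By property 3, $K^t$ is obtained from $(T^+)^t$ by removing one tube from each $\sigma_e^t$. These tubes satisfy the hypotheses of the Claim, so $K^t\cong N$. By property 2, each $(n-1)$-simplex of $K$ occurs twice as a facet. Hence the boundary of $K^t$ is exactly $\operatorname{Lk}K$.

### Sufficiency for $n=2$

Apply the Claim with $Z_e$ a thin rectangle around the truncated edge $e$. The remaining truncated edges then give a locally finite family of disjoint compact arcs in $N$. They cut $N$ into compact discs, each with at most three arc sides. Let $\Gamma$ be the dual graph, which is connected.

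If $\Gamma$ were a finite tree, $N$ would be a disc. If it were a one-ended tree, it would be a ray with finite trees attached, and $N$ would have a strip end. So the universal cover of $\Gamma$ has at least two ends. The union of its bi-infinite geodesics projects to a connected subgraph $\Gamma_0$ with all degrees 2 or 3, and $\Gamma$ is $\Gamma_0$ with finite trees attached.

Erase the arcs dual to the edges of these finite trees. The pieces are still compact discs, and the dual graph is now $\Gamma_0$.

The graph $\Gamma_0$ is not a cycle, since $N$ is not an annulus or Möbius band. It contains no ray of degree-2 vertices, since $N$ has no strip end. Thus every degree-2 vertex lies in a finite chain whose endpoints have degree 3. Erase all but one arc of each such chain.

Every piece is now a disc with exactly three arc sides. By (P2), we can identify the pieces with truncated triangles so that the gluings are affine. This gives $K$. ∎

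## 7. Proof of Theorem C

**Density is necessary.** Let $A\subset M$ be a compact subpolyhedron, and $U$ a component of $M\setminus A$ with non-compact closure. The sets of ends determined by such $U$ form a basis for $\operatorname{Ends}(M)$. So it suffices to find a vertex lying at one of the ends determined by $U$.

If $U$ contains an ideal $n$-simplex, any vertex of that simplex will do. Otherwise, $U$ is covered by the finitely many ideal $n$-simplices that meet $A$. Then $U$ meets $\{1-\varepsilon<x_i<1\}$ for every $\varepsilon>0$, in some fixed corner of one of them. For small $\varepsilon$, this connected set misses $A$ and hence lies in $U$. Its vertex is the one we need.

**Density is sufficient.** Enumerate $\eta(V)$ without repetition as $d_1,d_2,\dots$, and choose a compact exhaustion $A_1\subset A_2\subset\cdots$ of $M$.

Inductively, choose a closed PL half-space $J_k\cong\mathbb R^{n-1}\times[0,\infty)$ in $M$ which converges to $d_k$ and misses $A_k\cup J_1\cup\dots\cup J_{k-1}$. This is possible because the earlier half-spaces converge to other ends, so $d_k$ has a neighbourhood missing that set. Inside this neighbourhood, take a regular neighbourhood of a proper PL ray to $d_k$. The $J_k$ are disjoint and locally finite.

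Make the following adjustments.

- If $n\ge3$, replace $J_k$ by one half-space for each $v\in\eta^{-1}(d_k)$. For this, use the sets $I_v\times[1,\infty)\subset J_k$, where the $I_v$ are disjoint, locally finite cubes in $\mathbb R^{n-1}$.
- If $n=2$ and $d_k$ is a puncture, choose $J_k$ instead to be a closed neighbourhood $S^1\times[0,\infty)$ of that puncture.

We now have a disjoint, locally finite family $(J_v)_{v\in V}$, with $J_v$ converging to $\eta(v)$. Put $N=M\setminus\bigcup_v\operatorname{int}J_v$. This is a PL manifold, and it is connected because $M$ and all the $\partial J_v$ are connected. Its boundary components are indexed by $V$, and
$$M\cong N\cup\big(\partial N\times[0,\infty)\big).\tag{3}$$

We check (E). Suppose $U\subset N$ misses $\partial N$ and has compact frontier and non-compact closure. Its frontier in $M$ is the same compact set. So $U$ contains a component, with non-compact closure, of the complement of a compact subpolyhedron of $M$. By density, $U$ contains all but a compact part of some $J_v$. This contradicts $U\subset N$.

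For $n=2$, the exclusions on $M$ and (3) show that $N$ is not a disc, annulus or Möbius band. Suppose $N$ has a strip end $\Sigma$. Its two sides converge to the same end of $M$. Since $\eta$ is injective, they are the two tails of the boundary of a single half-plane $J_v$. Then $\Sigma\cup J_v$ is a closed copy of $S^1\times[0,\infty)$, so $\eta(v)$ is a puncture. This contradicts the choice of $J_v$ at punctures.

Theorem D now gives $(N,\partial N)\cong(K^t,\operatorname{Lk}K)$. Comparing (1) and (3) gives the required ideal triangulation, with links $\partial J_v$.

**The edges for $n=2$.** Suppose an edge bounds a half-plane $\Sigma$, or two edges cobound a strip $\Sigma\cong\mathbb R\times[0,1]$. Then $\Sigma$ is a simply connected union of ideal triangles, so its dual graph is a tree. The tree is infinite, because a finite tree of triangles has at least three free sides.

Build $\Sigma$ along this tree, one triangle at a time. Each triangle adds a new ideal vertex, so $\Sigma$ has infinitely many. At most four are incident to $\partial\Sigma$, and the others are distinct ideal vertices of $M$. They lie at no more than two ends of $M$, since $\Sigma$ has at most two ends. This contradicts the injectivity of $\eta$. ∎
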